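\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\E}{\mathbb E}

\title{A Short Proof of the Wowzer-Type Lower Bound\\ for the Strong Regularity Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The strong regularity lemma of Alon, Fischer, Krivelevich and Szegedy approximates any graph by a partition together with a far more regular refinement. Kalyanasundaram and Shapira, and independently Conlon and Fox, showed that the number of parts may have to be of Wowzer type. We give a short, self-contained proof, which yields the lower bound $W(\Omega(1/\epsilon))$. The vertices of our graph are sequences of codewords. The analysis looks only at degrees, and rests on a single lemma about nearest-codeword decoding.
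\end{abstract}

\section{Introduction}\label{sec:intro}

Szemer\'edi's regularity lemma \cite{Sz} splits any graph into boundedly many parts, most pairs of which behave like random bipartite graphs. This paper concerns the number of parts needed in a well-known strengthening of the lemma. We begin with the definitions, following \cite{KS}.

For vertex sets $A,B$, let $e(A,B)$ be the number of adjacent pairs $(x,y)\in A\times B$, and let $d(A,B)=e(A,B)/|A||B|$. Disjoint sets $A,B$ form a \emph{$\gamma$-regular} pair if $|d(A',B')-d(A,B)|\le\gamma$ whenever $A'\subseteq A$, $B'\subseteq B$, $|A'|\ge\gamma|A|$ and $|B'|\ge\gamma|B|$. The parts of a partition $\cZ$ of the vertex set are called \emph{clusters}, and are required to have equal size.\footnote{Sizes matter only in the proof of Lemma~\ref{lem:degrees}. Allowing them to differ by one multiplies the exceptional probabilities there by at most $4$, which affects only the constants.} We write $|\cZ|$ for the number of clusters. The partition is \emph{$\gamma$-regular} if at most $\gamma|\cZ|^2$ unordered pairs of distinct clusters fail to be $\gamma$-regular.

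Define the Tower and Wowzer functions by $T(0)=W(0)=1$, $T(i+1)=2^{T(i)}$ and $W(i+1)=T(W(i))$. The regularity lemma provides $\gamma$-regular partitions whose order is a tower of height polynomial in $1/\gamma$, and Gowers \cite{Gowers} proved that such a tower is necessary. In particular, one cannot ask a partition of order $k$ to be $1/k$-regular. Alon, Fischer, Krivelevich and Szegedy \cite{AFKS} showed that one can ask this of a refinement with similar densities.

\begin{definition}\label{def:reg}{\bf ($(\epsilon,f)$-regular partition)}
Let $\cA$ be a partition of order $k$, and let $\cB$ be obtained by dividing each cluster of $\cA$ into $\ell$ clusters. Call two distinct clusters $A,A'\in\cA$ a \emph{good} pair if $|d(U,U')-d(A,A')|<\epsilon$ for all but at most $\epsilon\ell^2$ choices of $U,U'\in\cB$ with $U\subseteq A$ and $U'\subseteq A'$. Then $(\cA,\cB)$ is \emph{$(\epsilon,f)$-regular} if
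\begin{enumerate}
\item $\cB$ is $f(k)$-regular, and
\item there are at least $(1-\epsilon)\binom k2$ good pairs.
\end{enumerate}
\end{definition}

Their \emph{strong regularity lemma} says that, for any $\epsilon>0$ and any positive function $f$, all large graphs have such a pair with $1/\epsilon\le|\cA|\le|\cB|\le S(\epsilon,f)$. Its proof iterates Szemer\'edi's lemma, so the bound on $S$ is of Wowzer type even for $f(x)=1/x$. Kalyanasundaram and Shapira \cite{KS} showed that this cannot be avoided: for this $f$ and all small $\epsilon$, some graph forces $|\cA|\ge W(\sqrt{\log(1/\epsilon)}/100)$. Independently, Conlon and Fox \cite{CF} obtained a lower bound of the form $W(\epsilon^{-c})$. Both proofs are long. We give a short proof of the following statement, which contains the main theorem of \cite{KS}.

\begin{theorem}\label{thm:main}
Let $f(x)=1/x$ and $0<\epsilon\le2^{-900}$. There are arbitrarily large graphs $H$ such that every $(\epsilon,f)$-regular partition $(\cA,\cB)$ of $H$ with $|\cA|\ge1/\epsilon$ satisfies
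\[
|\cA|\ge W\big(\lfloor2^{-15}/\epsilon\rfloor\big).
\]
\end{theorem}

Several ideas in the proof come from earlier work. Gowers \cite{Gowers} introduced the plan of forcing a regular partition through exponentially growing levels, one at a time, by means of codes (his balanced partitions). Moshkovitz and Shapira \cite{MS} shortened the proof of the Tower-type bound, using the fact that the later levels can be made to average out exactly. Garbe and Hladk\'y \cite{GH} adapted their argument to partitions that control only degrees. Their one-sided weights, and their codes with balanced rows and columns, are the closest relatives of our construction. The idea of putting a large weight on a few widely spaced levels is from \cite{KS}, as is the name \emph{trap}.

The simplification comes from treating $\cA$ and $\cB$ alike. In \cite{KS} a trap is a separate quasi-random graph. One argument shows that the traps defeat $\cA$, and a second, harder one shows that they do not cancel the irregularity that defeats $\cB$. Here a trap is an ordinary level with a larger weight, and one decoding lemma, valid for all positive weights, does both jobs. We need no quasi-random graphs, no random sampling and no results from the papers above. We note that \cite{KS} and \cite{CF} also treat weakenings of Definition~\ref{def:reg} (a small proportion of good pairs, and closeness in mean square density, respectively), which we do not consider.

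\paragraph{Organization:}
Section~\ref{sec:construct} defines $H$ and records two claims about it. Section~\ref{sec:main} outlines the argument, states two key lemmas and deduces Theorem~\ref{thm:main}. The claims are proved in Section~\ref{sec:claims} and the lemmas in Section~\ref{sec:lemmas}.

\section{A Hard Graph Built from Codes}\label{sec:construct}

\subsection{A sequence of codes}

Let $Q=\{\pm1,\pm2,\ldots,\pm32\}$. For a real function $u$ on a finite set, let $\|u\|$ be the average of $|u|$. We use a sequence of codes in which the words of each code serve as the coordinates of the next.

\begin{claim}\label{clm:codes}
There are sets $C_0=\{0\},C_1,C_2,\ldots$, where $C_{r+1}$ consists of functions $C_r\to Q$, such that for every $r\ge0$:
\begin{enumerate}
\item[(a)] $|C_{r+1}|\ge T(r+3)$;
\item[(b)] $\|u-u'\|\ge1/2$ for all distinct $u,u'\in C_{r+1}$;
\item[(c)] $\sum_{u\in C_{r+1}}u(v)=0$ for every $v\in C_r$;
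\item[(d)] if $r\ge1$, then $\sum_{v\in C_r}u(v)=0$ for every $u\in C_{r+1}$.
\end{enumerate}
\end{claim}

\subsection{Weights and traps}

Put $t=\lfloor2^{-15}/\epsilon\rfloor$, $r_1=30$ and $r_{i+1}=T(r_i)$. Note that $r_i\ge W(i)$. We call the levels $r_1,\ldots,r_t$ \emph{traps}. Let $s=r_t+1$, and give each level $0\le r<s$ the weight
\[
a_r=\begin{cases}2^{-9}(2^{-r}+1/t)&\text{if $r$ is a trap,}\\ 2^{-9}\cdot2^{-r}&\text{otherwise.}\end{cases}
\]
Then $\sum_r a_r<2^{-7}$. Moreover,
\begin{equation}\label{eq:weights}
a_r\ge2^{-r-9}\ \text{ for every $r$},\qquad\text{and}\qquad 12\epsilon/a_r\le1/4\ \text{ for every trap $r$}.
\end{equation}

\subsection{The graph $H$}

Let $N$ be any positive multiple of $2^{s+9}t$. The vertices of $H$ are the sequences
\[
x=(x_0,x_1,\ldots,x_s,x_*)\in C_0\times C_1\times\cdots\times C_s\times\{0,\ldots,N-1\}.
\]
We write $n$ for the number of vertices and $x_{\le r}$ for $(x_0,\ldots,x_r)$. Since $x_{j+1}$ is a function on $C_j$, we may define
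\begin{equation}\label{eq:w}
w(x,y)=\frac12+\sum_{j=0}^{s-1}a_j\big(x_{j+1}(y_j)+y_{j+1}(x_j)\big).
\end{equation}
The function $w$ is symmetric, and its values are multiples of $1/N$ in $[0,1]$. Join $x$ and $y$ if and only if
\[
(x_*+y_*)\bmod N<N\,w(x,y).
\]
This may create loops. We keep them for convenience: Definition~\ref{def:reg} involves only densities between disjoint sets, so they can be deleted at the end.

All we need to know about the edges of $H$ is the following formula for degrees.

\begin{claim}\label{clm:degree}
Fix $0\le r<s$, and for $v\in C_r$ let $X_v=\{y:y_r=v\}$. There is a function $g_r$ such that, for every vertex $x$ and every $v\in C_r$,
\[
d(x,X_v)=a_r\,x_{r+1}(v)+g_r(x_{\le r},v).
\]
\end{claim}

\section{Proof Overview, Key Lemmas and Proof of Theorem~\ref{thm:main}}\label{sec:main}

Write $\cZ(x)$ for the cluster of $\cZ$ containing $x$. By Claim~\ref{clm:degree}, once $x_{\le r}$ is known, the degrees of $x$ into the sets $X_v$ spell out the codeword $x_{r+1}$ with amplitude $a_r$. Suppose that the sets $X_v$ are nearly unions of clusters of $\cB$. As $\cB$ is regular, $\cB(x)$ determines these degrees up to a small error, so we can decode $x_{r+1}$. Hence the sets of the next level are also nearly unions of clusters, and we can repeat. If $|\cA|=k$, this continues for about $\sqrt{\log k}$ levels.

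The cluster $\cA(x)$ determines the same degrees, but only up to an error of order $\epsilon$. At a trap this is accurate enough to decode, and $\cA$ must then have about as many clusters as there are codewords. This makes $k$ so large that the process for $\cB$ reaches the next trap. Thus each trap costs one application of the Tower function.

To make this precise, let $x,y$ be independent uniformly random vertices, and for partitions $\cZ,\cB$ put
\[
\Delta(\cZ,\cB)=\E_{x,y}\big|d(x,\cB(y))-d(\cZ(x),\cZ(y))\big|.
\]
This measures how well $\cZ$ predicts the degrees of vertices into the clusters of $\cB$. The first lemma holds in every graph, and is our only use of Definition~\ref{def:reg}.

\begin{lemma}\label{lem:degrees}
Let $(\cA,\cB)$ be $(\epsilon,f)$-regular, and put $k=|\cA|$ and $\gamma=\max\{f(k),1/k\}$. Then
\[
\Delta(\cB,\cB)\le6\gamma\qquad\text{and}\qquad\Delta(\cA,\cB)\le7\gamma+3\epsilon.
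\]
\end{lemma}

For functions $F,G$ on the vertex set, say that $F(x)$ can be \emph{guessed from $G(x)$ with error $p$} if there is a map $\rho$ such that $\rho(G(x))=F(x)$ for all but at most $pn$ vertices $x$.

\begin{lemma}\label{lem:decode}
Let $\cZ,\cB$ be partitions of $V(H)$ and let $0\le r<s$. If $x_r$ can be guessed from $\cB(x)$ with error $p$, then $x_{r+1}$ can be guessed from $(\cZ(x),x_{\le r})$ with error
\[
\frac{8p+4\Delta(\cZ,\cB)}{a_r}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=|\cA|$ and $\gamma=1/k$. Let $p_r$ be the least error with which $x_{\le r}$ can be guessed from $\cB(x)$, and put $q_r=p_r+4\gamma$. Since $|C_0|=1$, we have $q_0=4\gamma$.

First take $\cZ=\cB$ in Lemma~\ref{lem:decode}. By Lemma~\ref{lem:degrees}, we get a rule for guessing $x_{r+1}$ from $(\cB(x),x_{\le r})$ with error $8q_r/a_r$. Given only $\cB(x)$, we can guess $x_{\le r}$ and feed the result into this rule. By the union bound and (\ref{eq:weights}),
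\[
q_{r+1}\le q_r+8q_r/a_r\le2^{r+13}q_r.
\]
Hence $q_r\le2^{r(r+25)/2+2}\gamma$, and so
\begin{equation}\label{eq:q}
8q_r/a_r\le2^{r(r+27)/2+14}\gamma\le2^{r^2}\gamma/4\qquad\text{for }30\le r<s.
\end{equation}

Now take $\cZ=\cA$, and let $r$ be a trap with $1/\gamma\ge2^{r^2}$. By the two lemmas, (\ref{eq:weights}) and (\ref{eq:q}), we can guess $x_{r+1}$ from $(\cA(x),x_{\le r})$ with error $(8q_r+12\epsilon)/a_r\le1/2$. But once $x_{\le r}$ is fixed, the guess takes at most $k$ values, while $x_{r+1}$ is uniform in $C_{r+1}$. So the guess is correct with probability at most $k/|C_{r+1}|$, which gives $k\ge|C_{r+1}|/2\ge T(r+3)/2\ge T(r+2)$. We have shown that
\begin{equation}\label{eq:jump}
\text{if $r$ is a trap and $1/\gamma\ge2^{r^2}$, then $k\ge T(r+2)$.}
\end{equation}

By assumption, $1/\gamma=k\ge1/\epsilon\ge2^{r_1^2}$. If $k\ge2^{r_i^2}$ for some $i\le t$, then (\ref{eq:jump}) gives
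\[
k\ge T(r_i+2)=2^{2^{r_{i+1}}}\ge2^{r_{i+1}^2}.
\]
By induction, $k\ge2^{r_{t+1}^2}\ge W(t)$.
\end{proof}

The same proof handles much milder functions $f$. Suppose that $1/f$ is the $j$-fold iterated base-two logarithm, so that $\gamma=f(k)$. Start from $r_1=\max\{30,j\}$, place the traps at the levels $r_i+j$, and let $s=r_t+j+1$. Then (\ref{eq:jump}) holds as before, and $k\ge T(r_i+j+2)$ implies $1/\gamma\ge T(r_i+2)\ge2^{(r_{i+1}+j)^2}$. So the bound $W(t)$ still holds once $\epsilon$ is small in terms of $j$.

\section{Proofs of the Preliminary Claims}\label{sec:claims}

\begin{proof}[Proof of Claim~\ref{clm:codes}]
We use Gilbert's greedy argument \cite{Gilbert}, keeping each code closed under negation. Let $C_1$ consist of all $64$ functions $C_0\to Q$. This satisfies the claim for $r=0$, as $T(3)=16$.

Suppose that $r\ge1$ and $C_r$ has been defined. Since $0\notin Q$, the set $C_r$ splits into $m=|C_r|/2$ pairs $\{v,-v\}$. Call $u:C_r\to Q$ \emph{odd} if $u(-v)=-u(v)$ for all $v$. There are $64^m$ odd functions. Let $C_{r+1}$ be a maximal family of odd functions that is closed under negation, and in which any two members differ on at least half of $C_r$. Then (b) holds because the values are integers, (c) by closure under negation, and (d) by oddness.

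Every odd function $u$ agrees with some member of $C_{r+1}$ on more than half of the $m$ pairs. Otherwise $-u$ would not do so either, and since $u$ and $-u$ differ everywhere, we could add both to the family. A fixed member agrees in this way with at most $2^m\cdot64^{m/2}=16^m$ odd functions: choose the pairs on which they agree, and then the remaining values. Therefore $|C_{r+1}|\ge64^m/16^m=2^{|C_r|}$, and (a) follows by induction.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:degree}]
Given $x$ and $y_{\le s}$, exactly $Nw(x,y)$ values of $y_*$ make $y$ adjacent to $x$. Thus $d(x,X_v)$ is the average of (\ref{eq:w}) over $y\in X_v$. In this average, each $y_j$ with $j\ne r$ is uniform in $C_j$. By (c), the term $y_{j+1}(x_j)$ averages to zero unless $j=r-1$. By (d), the term $x_{j+1}(y_j)$ averages to zero unless $j\in\{0,r\}$. So the claim holds with $g_0=1/2$ and, for $r\ge1$,
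\[
g_r(x_{\le r},v)=\tfrac12+a_0\,x_1(0)+a_{r-1}\,v(x_{r-1}).\qedhere
\]
\end{proof}

\section{Proofs of the Key Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:degrees}]
Let $(U,U')$ be a $\gamma$-regular pair. Fewer than $\gamma|U|$ vertices $x\in U$ have $d(x,U')>d(U,U')+\gamma$, since otherwise these vertices and $U'$ would violate regularity. The same holds for $d(x,U')<d(U,U')-\gamma$. Hence the average of $|d(x,U')-d(U,U')|$ over $x\in U$ is at most $3\gamma$. The clusters $\cB(x),\cB(y)$ coincide or form an irregular pair with probability at most $1/|\cB|+2\gamma\le3\gamma$. As all densities lie in $[0,1]$, we get $\Delta(\cB,\cB)\le6\gamma$.

The clusters $\cA(x),\cA(y)$ fail to form a good pair with probability at most $1/k+\epsilon$. Conditioned on their forming a good pair, the quantity $|d(\cB(x),\cB(y))-d(\cA(x),\cA(y))|$ is below $\epsilon$ except with probability at most $\epsilon$. Its overall expectation is therefore at most $\gamma+3\epsilon$, and the triangle inequality gives $\Delta(\cA,\cB)\le7\gamma+3\epsilon$.
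\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decode}]
For $v\in C_r$, let $X'_v$ be the union of the clusters of $\cB$ for which the guess for the $r$th coordinate is $v$. A wrongly guessed vertex lies in at most two of the sets $X_v\triangle X'_v$, and any other vertex lies in none. So $\sum_v|X_v\triangle X'_v|\le2pn$. Also, since $X'_v$ is a union of clusters, $e(x,X'_v)=\sum_{y\in X'_v}d(x,\cB(y))$ for every $x$.

Recalling that $|X_v|=n/|C_r|$, we estimate $d(x,X_v)$ by
\[
D_x(v)=\frac{|C_r|}{n}\sum_{y\in X'_v}d(\cZ(x),\cZ(y)),
\]
which depends on $x$ only through $\cZ(x)$. The sets $X'_v$ are disjoint, so the average error of this estimate is
\begin{align*}
\frac1{|C_r|}\sum_v\big|d(x,X_v)-D_x(v)\big|
&\le\frac1n\sum_v\big|e(x,X_v)-e(x,X'_v)\big|+\frac1n\sum_v\Big|e(x,X'_v)-\sum_{y\in X'_v}d(\cZ(x),\cZ(y))\Big|\\
&\le2p+\E_y\big|d(x,\cB(y))-d(\cZ(x),\cZ(y))\big|.
\end{align*}
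Now define $\varphi_x:C_r\to\mathbb R$ by $\varphi_x(v)=(D_x(v)-g_r(x_{\le r},v))/a_r$. This function is determined by $(\cZ(x),x_{\le r})$. By Claim~\ref{clm:degree}, we have $x_{r+1}(v)-\varphi_x(v)=(d(x,X_v)-D_x(v))/a_r$. Averaging the last display over $x$ therefore gives
\[
\E_x\|x_{r+1}-\varphi_x\|\le\frac{2p+\Delta(\cZ,\cB)}{a_r}.
\]
Guess that $x_{r+1}$ is the word of $C_{r+1}$ nearest to $\varphi_x$, breaking ties in a fixed way. By Claim~\ref{clm:codes}(b), this guess is correct whenever $\|x_{r+1}-\varphi_x\|<1/4$. By Markov's inequality, it is wrong with probability at most $(8p+4\Delta(\cZ,\cB))/a_r$.
\end{proof}

\end{document}
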